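\documentclass[12pt,amsmath,amssymb]{revtex4}

\begin{document}

\title{Gravitomagnetic Jets Are Global Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the gravitomagnetic jets of Chicone and Mashhoon are global attractors; until now, even their local attraction rested on numerical evidence. Each of the underlying rotating Ricci-flat fields is continued analytically through both of its boundaries to an inextendible spacetime. This spacetime contains exactly one jet, even when the original region has none. Every timelike geodesic, and every null geodesic with nonzero axial momentum, is future complete and converges to the jet. The approach is a damped oscillation whose frequency and damping rate are the same for all fields in the family. A massive particle with nonzero axial momentum remains within a bounded proper distance of the jet, its Lorentz factor $\Gamma$ diverges, and its velocity is aligned with the jet to within an angle of order $1/\Gamma$.
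\end{abstract}

\maketitle

\section{Introduction}

A particle that oscillates in a potential well settles to the bottom if its mass and the depth of the well grow together. No friction is needed, because the momentum already acquired accounts for less and less velocity. A free test particle in a gravitational field that contracts along one direction is in a similar situation. Its conserved momentum in that direction is blueshifted and acts as a growing mass for the transverse motion. We show that this effect governs the entire timelike geodesic flow in a family of rotating vacuum fields.

The fields belong to a class found by Mashhoon, McClune and Quevedo~\cite{MMQ}. Chicone and Mashhoon~\cite{CM1,CM2} studied them in a hollow cylindrical region $\mathcal S$ and discovered that some of them contain a \emph{gravitomagnetic jet}. This is a family of helical geodesics that lie on one cylinder and whose speeds tend to that of light. Their numerical integrations indicated that the jet attracts nearby geodesics, while particles with larger angular momenta were seen to leave $\mathcal S$. For other fields in the family, no jet exists in $\mathcal S$. Later work established the asymptotic alignment of test particle velocities in Kasner, double-Kasner, plane-wave and related spacetimes~\cite{CMR1,CMR2,BM,BCM}; see~\cite{M25} for a review. To our knowledge, the attraction of geodesics to the jet cylinder has not been proved, even locally.

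We prove it here in global form. Both boundaries of $\mathcal S$ turn out to be regular timelike hypersurfaces, across which the metric continues analytically. In the resulting spacetime there is always a jet, and it attracts \emph{every} timelike geodesic, with no restriction on the initial position or velocity. In particular, the particles that were seen to escape eventually return. We also determine the exact rate of approach and exhibit a neighborhood of the jet whose geodesics never leave $\mathcal S$. All of our arguments are analytic.

The paper is arranged as follows. In section II we introduce a radial coordinate in which the field equation becomes polynomial. Section III describes the solutions of this equation and the spacetimes that they define. The geodesic equations and the jets are treated in section IV. The main theorem and its consequences are given in section V, and section VI is a discussion. The longer proofs are in the appendices: Appendix~\ref{app:A} concerns the curvature, Appendix~\ref{app:B} the field equation, Appendix~\ref{app:C} the future of a geodesic and Appendix~\ref{app:D} its past.

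\section{Spacetime Metric}

We use dimensionless coordinates, with $c=1$ and signature $+2$. The metric of Ref.~\cite{CM1} is
\begin{equation}\label{eq:old}
g=e^t\Big[\frac{X_r}{X}\Big(-X^2dt^2+\frac{dr^2}{r^3}\Big)+\frac1r(d\phi-X\,dt)^2\Big]+e^{-t}dz^2 .
\end{equation}
It is Ricci flat when $X(r)$ satisfies~\cite{MMQ,CM1}
\begin{equation}\label{eq:X}
r^2X^2X_{rr}+X_r=0 .
\end{equation}
We consider all solutions with $r>0$ and $XX_r>0$; these include all of the solutions called admissible in~\cite{CM1}. On the branch $X>0$, the region $\mathcal S$ is $r_b<r<\infty$, where $X(r_b)=0$. A jet occurs at an interior zero $r_J$ of $F=r^2XX_r-1$.

Define a new radial coordinate $\sigma$ and two functions by
\begin{equation}\label{eq:new}
d\sigma=\frac{dr}{rX},\qquad f=\frac1r,\qquad \psi=rX_r-X-\frac1{rX},
\end{equation}
and let a prime denote differentiation with respect to $\sigma$. Then $f'=-X/r$ and $f''=X^2/r-XX_r$. Using Eq.~\eqref{eq:X}, we find
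\begin{equation}\label{eq:sys}
\psi'=f,\qquad f''=\psi f'-f^2 .
\end{equation}
The metric becomes
\begin{equation}\label{eq:g}
g=e^t\big(\Delta\,d\sigma^2+f''dt^2+2f'dt\,d\phi+f\,d\phi^2\big)+e^{-t}dz^2,
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta:=f'^2-ff''=f'^2-\psi ff'+f^3 .
\end{equation}
In the old variables, $\Delta=XX_r/r>0$. Two consequences of Eq.~\eqref{eq:sys} will be used repeatedly:
\begin{equation}\label{eq:id}
f'''=\psi f''-ff',\qquad \Delta'=\psi\Delta .
\end{equation}
Thus $\Delta$ cannot change sign. The $(t,\phi)$ block in the parentheses of Eq.~\eqref{eq:g} has determinant $-\Delta$. The metric is therefore analytic and Lorentzian on the whole interval of existence of $\psi$, regardless of the signs of $f$ and $f'$.

System~\eqref{eq:sys} is the single equation $\psi'''=\psi\psi''-\psi'^2$. With $\psi$ replaced by $-\psi$, this is Crane's equation for the boundary layer on a stretching plate~\cite{Crane}. Crane's explicit solution, $\psi=e^{-\sigma}-1$, has $\Delta=0$ and does not yield a metric.

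Wherever $f\neq0$, we set
\begin{equation}\label{eq:XN}
X:=-\frac{f'}{f},\qquad N:=\frac{\Delta}{f},
\end{equation}
in agreement with the previous meaning of $X$. The $(t,\phi)$ block is then $-N\,dt^2+f(d\phi-X\,dt)^2$, and
\begin{equation}\label{eq:convex}
X'=\frac{\Delta}{f^2},\qquad \frac{N'}{N}=\psi+X,\qquad \Big(\frac{N'}{N}\Big)'=f+\frac{\Delta}{f^2}.
\end{equation}
For $f>0$, the lapse of the slices $t=$ constant is $(e^tN)^{1/2}$. In the old variables, $N=XX_r$ and
\begin{equation}\label{eq:F}
F=\frac{X(X+\psi)}{f}.
\end{equation}
The jet condition therefore says that $N'=0$.

\section{Choice of $\psi$}

Consider any solution of system~\eqref{eq:sys} with $\Delta>0$ such that $f$ is positive somewhere. In Appendix~\ref{app:B} we prove the following properties.
\begin{enumerate}
\item[(a)] The solution exists for all real $\sigma$.
\item[(b)] The function $f$ has exactly two zeros, $\sigma_-<\sigma_+$, and they are simple. It is positive between them and negative outside. It has exactly one critical point $\sigma_b$, which is its maximum.
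\item[(c)] As $\sigma\to\pm\infty$, we have $f\to-\infty$, $\psi\to\mp\infty$ and $\Delta\to0$. On $(\sigma_+,\infty)$, the function $\omega:=f'/f$ is positive and strictly decreasing, and $\omega\to\infty$ as $\sigma\to\sigma_+$.
\end{enumerate}

We call $\sigma_-<\sigma<\sigma_+$ the \emph{central region}. There $X$ increases from $-\infty$ to $\infty$. By Eq.~\eqref{eq:convex}, $\ln N$ is strictly convex, and it tends to infinity at both ends. Hence $N$ has exactly one critical point, a minimum, and at this point $f'=\psi f$ and $\Delta=f^3$.

System~\eqref{eq:sys} is invariant under translations of $\sigma$ and under $\psi(\sigma)\mapsto\kappa\psi(\kappa\sigma)$. For $\kappa>0$, the effect of this scaling on the metric is undone by shifting $t$ and rescaling $\sigma$, $\phi$ and $z$. We may therefore place the minimum of $N$ at $\sigma=0$ and require $f(0)=1$. One real parameter $\beta$ remains:
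\begin{equation}\label{eq:data}
\psi(0)=-\beta,\qquad f(0)=1,\qquad f'(0)=-\beta .
\end{equation}
Every real $\beta$ is allowed, since these data give $\Delta(0)=1$. We note that
\begin{equation}\label{eq:atjet}
X(0)=\beta,\qquad X'(0)=1,\qquad N=1+\sigma^2+O(\sigma^3),
\end{equation}
and that
\begin{equation}\label{eq:gap}
\Delta(\sigma)>f(\sigma)\quad\text{for all }\sigma\neq0 .
\end{equation}

Let $\mathcal M_\beta$ be the spacetime with metric~\eqref{eq:g}, data~\eqref{eq:data} and $t,\sigma,z\in\mathbb R$. The coordinate $\phi$ may be real or periodic with any period; the results do not depend on this choice. The space $\mathcal M_\beta$ is Ricci flat (Appendix~\ref{app:A}) and has no proper smooth extension (Appendix~\ref{app:D}). The reflection $(\sigma,\phi)\mapsto(-\sigma,-\phi)$ is an isometry from $\mathcal M_\beta$ onto $\mathcal M_{-\beta}$.

The region $\mathcal S$ is the part $\sigma_b<\sigma<\sigma_+$ of $\mathcal M_\beta$. Both of its boundaries are regular and timelike, because $g^{\sigma\sigma}=e^{-t}/\Delta>0$. The boundary $r=r_b$ was described as null in~\cite{CM1} on the ground that $g^{rr}\to0$ there. However, this happens only because $r=1/f$ has a minimum at $\sigma_b$ and fails to be a coordinate. The boundary $r=\infty$ is $\sigma=\sigma_+$. It is not an axis, since $\partial_\phi$ becomes null there without vanishing.

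The cylinder $\sigma=0$ lies in $\mathcal S$ precisely when $\beta>0$. In that case $r_J=1$, and $\beta$ is the parameter $r_J^{1/2}X(r_J)$ that is called $\beta_{\mathtt{min}}$ in~\cite{CM1}. The solutions without a jet in $\mathcal S$ are those with $\beta\le0$. Their jets lie on or beyond the boundary $r=r_b$.

Finally, we fix the time orientation. The vector field $n=f\partial_t-f'\partial_\phi$ has $g(n,n)=-e^tf\Delta$. We take it to be future directed in the central region. At $\sigma_\pm$ it is null and equals $\pm|f'|\partial_\phi$. By continuity, the causal vector $\partial_\phi$ is future directed for $\sigma\ge\sigma_+$ and past directed for $\sigma\le\sigma_-$.

\section{Geodesics}

\subsection{Equations of Motion}

Let $u^\mu=dx^\mu/d\tau$ be the tangent of a future-directed causal geodesic with affine parameter $\tau$, and let $u^\mu u_\mu=-m^2$ with $m\ge0$. In $(t,\sigma,\phi,z)$ coordinates, write $u_\mu=(-E,p,L,P)$. The angular momentum $L$ and the axial momentum $P$ are constant; for $m=1$ they are the $C_\phi$ and $C_z$ of~\cite{CM1}. The mass-shell condition is
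\begin{equation}\label{eq:shell}
p^2+\Delta M=q,\qquad q(\sigma,E):=fE^2+2f'EL+f''L^2,
\end{equation}
where
\begin{equation}\label{eq:M}
M(t):=m^2e^t+P^2e^{2t}
\end{equation}
is the square of the effective mass mentioned in the introduction.

Introduce a parameter $\lambda$ by $d\tau=e^t\Delta\,d\lambda$, and denote $d/d\lambda$ by an overdot. The geodesics are the zero-level orbits of the Hamiltonian $\frac12(p^2+\Delta M-q)$. Thus
\begin{equation}\label{eq:geo}
\begin{aligned}
\dot t&=T:=fE+f'L, &\qquad \dot E&=\tfrac12\Delta\,dM/dt,\\
\dot\sigma&=p, & \dot p&=\tfrac12(q'-\psi\Delta M),\\
\dot\phi&=-f'E-f''L, & \dot z&=\Delta Pe^{2t},
\end{aligned}
\end{equation}
where $q'$ is taken at fixed $E$. From $T^2-fq=\Delta L^2$ we obtain
\begin{equation}\label{eq:T}
T^2=f(p^2+\Delta M)+\Delta L^2 .
\end{equation}

Null geodesics with $P=0$ have $M=0$ and need not be attracted to anything. For example, if $L=0$ as well, then $E$ is constant and $\ddot\sigma=E^2f'/2$, $\dot\sigma^2=E^2f$. Such a ray oscillates periodically between $\sigma_-$ and $\sigma_+$. \emph{From now on we assume that $(m,P)\neq(0,0)$.} Then $M>0$, $E$ is strictly increasing, and
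\begin{equation}\label{eq:nu}
\nu:=\frac{d\ln M}{dt}\in[1,2].
\end{equation}
Moreover, the part of $u^\mu$ orthogonal to $\partial_z$ is timelike. Taking its scalar products with $n$ and $\partial_\phi$ gives
\begin{equation}\label{eq:signs}
T>0\ \text{ if }\sigma_-\le\sigma\le\sigma_+,\qquad
L<0\ \text{ if }\sigma\ge\sigma_+,\qquad
L>0\ \text{ if }\sigma\le\sigma_- .
\end{equation}
A geodesic can therefore visit at most one of the two outer regions, and it visits neither if $L=0$.

\subsection{Jets}

In the central region, $t$ may be used as the independent variable. Put
\begin{equation}\label{eq:Omega}
v=\frac{p}{M^{1/2}},\qquad \ell=\frac{L}{M^{1/2}},\qquad
\Omega=\Big(N+\frac{v^2+N\ell^2}{f}\Big)^{1/2}.
\end{equation}
By Eq.~\eqref{eq:T}, $T=fM^{1/2}\Omega$. Hence $E=M^{1/2}(\Omega+X\ell)$, and this is the Hamiltonian for evolution in $t$. The equations of motion reduce to
\begin{equation}\label{eq:red}
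\frac{d\sigma}{dt}=\frac{\partial\Omega}{\partial v},\qquad
\frac{dv}{dt}=-\frac\nu2v-\frac{\partial\Omega}{\partial\sigma}-X'\ell,
\end{equation}
together with
\begin{equation}\label{eq:quad}
\frac{d\phi}{dt}=X+\frac{N\ell}{f\Omega},\qquad
\frac{dz}{dt}=\frac{NPe^{2t}}{\Omega M^{1/2}},\qquad
\frac{d\tau}{dt}=\frac{Ne^t}{\Omega M^{1/2}} .
\end{equation}

Since $N'(0)=0$, system~\eqref{eq:red} has the solutions
\begin{equation}\label{eq:jet}
\sigma=0,\qquad v=0,\qquad \ell=0,
\end{equation}
along which $d\phi/dt=\beta$. These geodesics form the \emph{jet} of $\mathcal M_\beta$. For $\beta>0$ they are the special geodesics discovered in~\cite{CM1}.

\section{Jets are Attractors}

\subsection{Global Attraction}

Define
\begin{equation}\label{eq:alpha}
\alpha=\begin{cases}1/2,&P\neq0,\\ 1/4,&P=0,\end{cases}
\qquad\qquad \varpi=(1-\alpha^2)^{1/2}.
\end{equation}
Our main result is the following.

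\medskip
\noindent\textbf{Theorem.} \emph{Let $\beta$ be any real number. Consider any timelike geodesic of $\mathcal M_\beta$, or any null geodesic with $P\neq0$, continued as far as possible to the future.}
\begin{enumerate}
\item[(i)] \emph{The geodesic is future complete. Along it, $t\to\infty$ and $(\sigma,v,\ell)\to(0,0,0)$.}
\item[(ii)] \emph{There are constants $c_1$, $c_2$ and $\phi_\infty$ such that, as $t\to\infty$,}
\begin{align}
\sigma&=e^{-\alpha t}(c_1\cos\varpi t+c_2\sin\varpi t)+O(e^{-2\alpha t}),\label{eq:asig}\\
\phi&=\phi_\infty+\beta t+O(e^{-\alpha t}).\label{eq:aphi}
\end{align}
\emph{If $P\neq0$, then $z=(P/|P|)e^t+O(t)$; if $P=0$, then $z$ is constant.}
\item[(iii)] \emph{For fixed $m$, $L$ and $P$, every pair $(c_1,c_2)\in\mathbb R^2$ occurs for exactly one geodesic, up to translations of $\phi$, $z$ and $\tau$.}
\end{enumerate}

The proof is given in Appendix~\ref{app:C}. The constants implicit in the error terms depend on the geodesic. Part~(i) implies that no other cylinder $\sigma=$ constant carries a jet. Part~(iii) implies that the rate $e^{-\alpha t}$ is exact: for each $(m,L,P)$, there is just one radial motion that converges faster.

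The main obstacle in the proof of (i) is that $t$ is not a time function in the outer regions. There $t$, and with it the effective mass, can decrease along a geodesic. One must exclude the possibility that repeated excursions drive $t$ to $-\infty$, and also that the particle falls into one of the singularities at $\sigma=\pm\infty$.

\subsection{Stability}

The jet is also stable in the sense of Lyapunov. Given $N_1>1$, let $\sigma_1<0<\sigma_2$ be the two points of the central region at which $N=N_1$. Set $X_1=X(\sigma_1)$ if $L\ge0$ and $X_1=X(\sigma_2)$ if $L<0$, and define
\begin{equation}\label{eq:V}
\mathcal V=\frac{E-X_1L}{M^{1/2}}=\Omega+(X-X_1)\ell .
\end{equation}
Because $X$ is increasing, $\mathcal V\ge\Omega\ge N^{1/2}$ on $[\sigma_1,\sigma_2]$. From Eq.~\eqref{eq:geo}, $dE/dt=\nu NM^{1/2}/(2\Omega)$. Hence on this interval
\begin{equation}\label{eq:dV}
\frac{d\mathcal V}{dt}=\frac\nu2\Big(\frac N\Omega-\mathcal V\Big)\le0 .
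\end{equation}
At either endpoint we would have $\mathcal V\ge N_1^{1/2}$. It follows that the set
\begin{equation}\label{eq:trap}
\sigma_1<\sigma<\sigma_2,\qquad \mathcal V<N_1^{1/2}
\end{equation}
is invariant to the future. It is an open neighborhood of the jet, on which $\mathcal V=1$. As $N_1\to1$, the inequality $\Omega<N_1^{1/2}$ forces $\sigma$, $v$ and $\ell$ to zero, uniformly in $t$, $m$ and $P$. This proves stability.

For $\beta>0$ we may take $\sigma_1=\sigma_b$, where $N_1=f(\sigma_b)^2=r_b^{-2}$. The geodesics that start in the set~\eqref{eq:trap} then remain in $\mathcal S$ and converge to the jet. This is the attraction property suggested in~\cite{CM1,CM2}, and its statement does not involve the extension. For example, a particle in $\mathcal S$ with $L\ge0$ is captured without leaving $\mathcal S$ if $r_bE<M^{1/2}$ at some instant.

\subsection{Collimation}

Consider a particle with $m=1$ and $P\neq0$, and let $c_0=(c_1^2+c_2^2)^{1/2}$. Its signed proper distance from the jet cylinder in a slice $t=$ constant is
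\begin{equation}\label{eq:xi}
\xi=e^{t/2}\int_0^\sigma\Delta^{1/2}d\tilde\sigma
=c_1\cos\frac{\sqrt3\,t}{2}+c_2\sin\frac{\sqrt3\,t}{2}+O(e^{-t/2}).
\end{equation}
The damping thus cancels the transverse expansion exactly. The proper distance oscillates with a limiting amplitude $c_0$, while the radial width of the central region grows as $e^{t/2}$. For $P=0$, by contrast, the amplitude of $\xi$ grows as $c_0e^{t/4}$.

The observers moving along $n$ measure the momentum components
\begin{equation}
e^{-t/2}\Delta^{-1/2}p,\qquad e^{-t/2}f^{-1/2}L,\qquad e^{t/2}P
\end{equation}
in the $\sigma$, $\phi$ and $z$ directions. We show in Appendix~\ref{app:C} that $e^{t/2}v$ is a sinusoid of amplitude $c_0$, up to an error $O(e^{-t/2})$. Let $\Gamma$ be the measured Lorentz factor, and let $\theta$ be the angle between the measured velocity and $(P/|P|)\partial_z$. Then
\begin{equation}\label{eq:coll}
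\Gamma=|P|e^{t/2}\big[1+O(e^{-t})\big],\qquad
\limsup_{t\to\infty}\Gamma\theta=|P|\,c_0 .
\end{equation}
Hence every massive particle with $P\neq0$ joins the upward or the downward stream, and its direction of motion is collimated to an angle of order $1/\Gamma$.

\section{Discussion}

The convergence to a gravitomagnetic jet has two causes. The contraction along $z$ makes the effective mass grow, and the field equations make the logarithm of the lapse strictly convex. The field equations also fix the second derivative of the lapse at its minimum. As a result, small deviations from the jet with $L=0$ and $P\neq0$ obey, at late times,
\begin{equation}
\frac{d^2\sigma}{dt^2}+\frac{d\sigma}{dt}+\sigma=0
\end{equation}
in every member of the family. The parameter $\beta$ sets the rate at which the jet winds, but it has no influence on the asymptotic rate of capture.

The extended spacetimes are not realistic models of astrophysical sources. They are singular in the past, and their outer regions contain closed timelike curves when $\phi$ is periodic. One may prefer to retain only the central region, where $t$ is a time function. The theorem then applies to every geodesic with $(m,P)\neq(0,0)$ that stays there, including all those with $L=0$ and all those in the sets~\eqref{eq:trap}. We have neglected the gravitational field of the particles, and the problem raised in~\cite{CM1} of finding a material source remains open.

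\appendix

\section{Curvature Invariants}\label{app:A}

In the part of $\mathcal M_\beta$ where $\sigma_b<\sigma<\sigma_+$, the function $r=1/f$ is a coordinate, with $r'=rX$. There $X_r=N/X=-\Delta/f'$. By Eqs.~\eqref{eq:sys} and~\eqref{eq:id},
\begin{equation}\label{eq:logder}
\Big(\ln\frac{\Delta}{|f'|}\Big)'=\psi-\frac{f''}{f'}=-\frac fX ,
\end{equation}
which is Eq.~\eqref{eq:X}. The metric thus has the form~\eqref{eq:old} on an open set. Its Ricci tensor is analytic and vanishes on this set; hence it vanishes everywhere.

The invariants $\mathcal I_1=R_{abcd}R^{abcd}$ and $\mathcal I_2=R_{abcd}R^{cdef}R_{ef}{}^{ab}$ of metric~\eqref{eq:old} are~\cite{MMQ,CM1}
\begin{equation}
\mathcal I_1=-e^{-2t}\,\frac{F^2-rX^2(F+4)}{rX^4X_r^2},\qquad
\mathcal I_2=-\frac34e^{-3t}\,\frac{F(F+2rX^2)}{rX^5X_r^3}.
\end{equation}
Substituting Eq.~\eqref{eq:F} and $XX_r=\Delta/f$, we obtain $\mathcal I_1=e^{-2t}J_1$ and $\mathcal I_2=e^{-3t}J_2$, where
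\begin{equation}\label{eq:J}
J_1=\frac{4f^2-\psi(\psi f-f')}{\Delta^2},\qquad
J_2=-\frac{3(\psi f-f')(\psi f-3f')}{4\Delta^3}.
\end{equation}
By analyticity, these formulas hold throughout $\mathcal M_\beta$.

The functions $J_1$ and $J_2$ have no common zero. Indeed, if $J_1=0$ and $\psi f=f'$, then $f=f'=0$ and so $\Delta=0$. If $J_1=0$ and $\psi f=3f'$, then $2f^3=3f'^2$ and so $\Delta=-f'^2/2$. Both cases contradict $\Delta>0$. For large positive $\sigma$, the functions $\psi$, $f$ and $f'$ are negative, so that $J_1\ge4f^2/\Delta^2\to\infty$. By reflection, $J_1\to\infty$ as $\sigma\to-\infty$ as well. Consequently,
\begin{equation}\label{eq:curv}
|\mathcal I_1|^{1/2}+|\mathcal I_2|^{1/3}\ge k_0e^{-t}
\end{equation}
on $\mathcal M_\beta$ for some constant $k_0>0$.

\section{Properties of Solutions of $\psi'''=\psi\psi''-\psi'^2$}\label{app:B}

We prove properties (a)--(c) of section III. At a zero of $f$ we have $\Delta=f'^2$, so the zero is simple. At a critical point of $f$ we have $\Delta=f^3$, so $f>0$ and $f''=-f^2<0$. Every critical point is therefore a strict local maximum. It follows that $f$ has at most one critical point and at most two zeros.

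On each of the at most three intervals where $f\neq0$, we have $(\ln|f|)''=-\Delta/f^2<0$. Thus $|f|$ is bounded there by an exponential function of $\sigma$. Hence $f$ and $\psi$ are bounded on every bounded part of the interval of existence. So is $f'$, because the equation $f''=\psi f'-f^2$ is linear in $f'$. This proves (a).

Next, suppose that $f>0$ on a half-line $[\sigma_0,\infty)$. If $X\le0$ throughout, then $f$ is nondecreasing and
\begin{equation}
(\ln X')''=f+2X'\ge f(\sigma_0)>0 .
\end{equation}
This gives $X'\to\infty$, which contradicts $X\le0$. Since $X$ is increasing, it is therefore eventually bounded below by a positive constant. Then $f$ decays exponentially, $\psi$ is bounded and $f/X$ is integrable at infinity. By Eq.~\eqref{eq:logder}, the quantity
\begin{equation}
-\frac{\Delta}{f'}=-f'+\psi f+\frac{f^2}{X}
\end{equation}
tends to a positive limit. The last two terms tend to zero, so $f'$ has a negative limit. This contradicts $f>0$. Thus $f$ has a zero to the right of any point where it is positive. The symmetry $\psi(\sigma)\mapsto-\psi(-\sigma)$ gives a zero to the left, and (b) follows.

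For $\sigma>\sigma_+$, both $f$ and $f'$ are negative. Hence $\psi\to-\infty$, and $\Delta'=\psi\Delta$ gives $\Delta\to0$. The function $\omega=f'/f$ is positive, has derivative $-\Delta/f^2<0$ and diverges at the simple zero $\sigma_+$. Moreover,
\begin{equation}\label{eq:omega}
\omega(\omega-\psi)+f=\frac{\Delta}{f^2}>0 .
\end{equation}
If the increasing function $|f|$ were bounded, then $0<\omega-\psi\le C\sigma$ for large $\sigma$ and some constant $C$. Equation~\eqref{eq:omega} would give $(\ln|f|)'=\omega>|f|/(C\sigma)$, which forces $|f|\to\infty$. Thus $f\to-\infty$. The limits as $\sigma\to-\infty$ follow by symmetry, and (c) is proved.

\section{Proof of the Theorem}\label{app:C}

The reflection described in section III reverses the signs of $\beta$ and $L$. It therefore suffices to prove (i) for $L\le0$ and all $\beta$. If $L\neq0$, we rescale $\tau$ so that $L=-1$; this does not change $v$ or $\ell$. By Eq.~\eqref{eq:signs}, $\sigma>\sigma_-$ along the geodesic. Let $[0,\lambda_*)$ be its maximal forward interval of existence. Below, $C$ denotes various positive constants.

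\subsection{The radial coordinate is bounded}

There are two cases.

\emph{Case I: $T>0$ for all $\lambda\ge0$.} This includes $L=0$. Here $t$ increases, so $M$ is bounded below by a positive constant. Wherever $f<0$, Eq.~\eqref{eq:T} gives
\begin{equation}\label{eq:outer}
|f|M\le L^2,\qquad T^2\le\Delta L^2 .
\end{equation}
The first inequality and property (c) show that $\sigma$ is bounded.

\emph{Case II: $T\le0$ at some $\lambda_0\ge0$.} Then $L=-1$ and $\sigma_0:=\sigma(\lambda_0)>\sigma_+$. For $\sigma>\sigma_+$ we have
\begin{equation}\label{eq:Touter}
T=|f|\,(\omega-E).
\end{equation}
Since $E$ increases,
\begin{equation}\label{eq:Elow}
E\ge\omega_0:=\omega(\sigma_0)>0\qquad\text{for }\lambda\ge\lambda_0 .
\end{equation}
Whenever $\lambda\ge\lambda_0$ and $\sigma\ge\sigma_0+1$, it follows that
\begin{equation}
|T|\ge|f(\sigma_0+1)|\,\big[\omega_0-\omega(\sigma_0+1)\big]>0 .
\end{equation}
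But $T^2\le\Delta$, and $\Delta\to0$ as $\sigma\to\infty$. Thus $\sigma$ is bounded in this case too.

In both cases, $\psi$, $f$, their derivatives, $\Delta$ and $1/\Delta$ are bounded along the geodesic.

\subsection{The energy diverges}

Suppose that the increasing function $E$ is bounded. We first show that $t$ is then bounded below. This is clear in case I. In case II, define
\begin{equation}\label{eq:Pi}
\Pi(\sigma,E)=E^2-\psi E+f .
\end{equation}
With $L=-1$, we have $T=fE-f'$ and $q=fE^2-2f'E+f''$. Equations~\eqref{eq:sys} and~\eqref{eq:id} then give two identities in $\sigma$ and $E$:
\begin{equation}\label{eq:key}
\Pi'=-T,\qquad q'=\Pi T-(E-\psi)q .
\end{equation}

We claim that
\begin{equation}\label{eq:pos}
\Pi>0\quad\text{and}\quad E-\psi>0\qquad\text{for all }\sigma\ge\sigma_-,\ E\ge\omega_0 .
\end{equation}
Fix $E\ge\omega_0$. By (c), there is a unique $\sigma_E>\sigma_+$ with $\omega(\sigma_E)=E$. By Eqs.~\eqref{eq:Touter} and~\eqref{eq:key}, $\Pi$ attains its minimum over $[\sigma_+,\infty)$ at $\sigma_E$. By Eq.~\eqref{eq:omega}, this minimum is $\Delta/f^2>0$. In particular, $\Pi(\sigma_+,E)=E[E-\psi(\sigma_+)]>0$. Since $\psi'=f$, the maximum of $\psi$ on $[\sigma_-,\infty)$ is $\psi(\sigma_+)$. Hence $E-\psi>0$ on that whole interval. Finally, $\Pi=E(E-\psi)+f>0$ on $[\sigma_-,\sigma_+]$. This proves the claim.

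Along the geodesic, Eqs.~\eqref{eq:shell}, \eqref{eq:geo} and~\eqref{eq:key} give
\begin{equation}
\dot\Pi=-pT+(2E-\psi)\dot E,\qquad
2\dot p=\Pi T-(E-\psi)p^2-E\Delta M .
\end{equation}
The terms containing $T$ describe a rotation in the $(\Pi,p)$ plane. For $\lambda\ge\lambda_0$ we therefore introduce the bounded angle of Pr\"ufer type
\begin{equation}
\Theta=\sqrt2\,\arctan\big(\sqrt2\,p/\Pi\big).
\end{equation}
Its derivative is $\dot\Theta=2(\Pi\dot p-p\dot\Pi)/(\Pi^2+2p^2)$, and so
\begin{equation}\label{eq:mono}
\frac{d}{d\lambda}(t-\Theta)
=\frac{\Pi\big[(E-\psi)p^2+E\Delta M\big]+2(2E-\psi)p\dot E}{\Pi^2+2p^2}
\ge-\frac{2E-\psi}{\sqrt2\,\Pi}\,\dot E .
\end{equation}
The pair $(\sigma,E)$ stays in a compact subset of the domain in Eq.~\eqref{eq:pos}. Hence the right side is at least $-C\dot E$. Since $E$ and $\Theta$ are bounded, $t$ is bounded below.

Equation~\eqref{eq:shell} shows that $p$ and $M$ are bounded, so $t$ is also bounded above. Thus $(t,\sigma,E,p)$ stays in a compact set, and $\dot\phi$ and $\dot z$ are bounded. It follows that $\lambda_*=\infty$. On this compact set, however, $\dot E$ has a positive lower bound, which contradicts the boundedness of $E$. We conclude that $E\to\infty$ as $\lambda\to\lambda_*$.

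\subsection{Convergence to the jet}

The next argument is a version of LaSalle's invariance principle~\cite{LaSalle}. Once $E>0$, define
\begin{equation}
w=\frac pE,\qquad \mu=\frac M{E^2},\qquad \epsilon=\frac LE,\qquad ds=E\,d\lambda .
\end{equation}
Then $\epsilon\to0$, and Eq.~\eqref{eq:shell} becomes
\begin{equation}\label{eq:con}
w^2+\Delta\mu=f+2f'\epsilon+f''\epsilon^2 .
\end{equation}
In particular, $w$ and $\mu$ are bounded. The derivative $d\ln E/ds=\nu\Delta\mu/2$ is bounded and $E\to\infty$; therefore $s\to\infty$. The equations of motion are
\begin{align}
\frac{dt}{ds}&=f+f'\epsilon,\qquad \frac{d\sigma}{ds}=w,\label{eq:s1}\\
\frac{dw}{ds}&=\frac12\big(f'-\psi\Delta\mu-\nu\Delta\mu w\big)+f''\epsilon+\frac12f'''\epsilon^2,\label{eq:s2}\\
\frac{d\ln\mu}{ds}&=\nu\big(w^2-f'\epsilon-f''\epsilon^2\big).\label{eq:s3}
\end{align}

Fix $\delta>0$. We claim that there is a $b>0$ such that, for all sufficiently large $s$,
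\begin{equation}\label{eq:gain}
\ln\mu(s)\le-\delta\quad\Longrightarrow\quad\int_s^{s+1}w^2\,d\tilde s\ge b .
\end{equation}
Otherwise, there is a sequence $s_j\to\infty$ with $\ln\mu(s_j)\le-\delta$ for which the integrals tend to zero. Since $dw/ds$ is bounded, $w\to0$ uniformly on the intervals $[s_j,s_j+1]$. By Eqs.~\eqref{eq:s1} and~\eqref{eq:s3}, we may pass to a subsequence such that $\sigma$ and $\mu$ converge uniformly on these intervals to constants $\sigma_*$ and $\mu_*\in[0,1)$. Equation~\eqref{eq:con} and the integral of Eq.~\eqref{eq:s2} then give
\begin{equation}
f=\Delta\mu_*,\qquad f'=\psi\Delta\mu_*=\psi f\qquad\text{at }\sigma_* .
\end{equation}
As $f$ has no double zero, $f(\sigma_*)>0$. Thus $\sigma_*$ is a critical point of $N$ in the central region. Hence $\sigma_*=0$ and $\mu_*=1$, a contradiction.

Now use Eq.~\eqref{eq:s3}, with $1\le\nu\le2$ and $\epsilon\to0$. For large $s$, the function $\ln\mu$ decreases by at most $\delta$ over any interval of length at most one. By Eq.~\eqref{eq:gain}, it increases by at least $b/2$ over any unit interval at the start of which $\ln\mu\le-\delta$. At large integer values of $s$ it therefore eventually exceeds $-\delta$, and from then on it stays above $-2\delta$. Between these values it stays above $-3\delta$. Since $\delta$ is arbitrary, $\liminf\mu\ge1$.

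Equation~\eqref{eq:con} says that
\begin{equation}
w^2+(\Delta-f)+\Delta(\mu-1)\to0 .
\end{equation}
The first two terms are nonnegative, and the third has nonnegative lower limit. All three therefore tend to zero. By Eq.~\eqref{eq:gap}, we obtain $\sigma\to0$, $w\to0$ and $\mu\to1$. Hence $dt/ds\to1$ and $t\to\infty$. Also $v=w\mu^{-1/2}\to0$ and $\ell\to0$.

Finally, Eq.~\eqref{eq:quad} shows that $d\tau/dt$ tends to $1/|P|$ if $P\neq0$ and to infinity if $P=0$. The geodesic is thus future complete, and (i) is proved.

\subsection{Asymptotics}

We now allow either sign of $L$. By Eqs.~\eqref{eq:atjet} and~\eqref{eq:Omega}, the analytic function $\Omega(\sigma,v,\ell)$ equals $1+\frac12(\sigma^2+v^2+\ell^2)$ up to terms of third order. Moreover, $\ell=O(e^{-2\alpha t})$ and $\nu=4\alpha+O(e^{-2\alpha t})$. With $y=(\sigma,v)$, system~\eqref{eq:red} takes the form
\begin{equation}\label{eq:lin}
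\frac{dy}{dt}=By+R(t,y),\qquad B=\begin{bmatrix}0&1\\-1&-2\alpha\end{bmatrix},
\end{equation}
where, for small $y$ and large $t$,
\begin{equation}\label{eq:R}
|R|\le C\big(|y|^2+e^{-2\alpha t}\big),\qquad
|\partial_yR|\le C\big(|y|+e^{-2\alpha t}\big).
\end{equation}
The eigenvalues of $B$ are $-\alpha\pm i\varpi$. We use a Euclidean norm in which $e^{\alpha t}e^{Bt}$ is a rotation.

Since $y\to0$, for large $t$ we have $d|y|/dt\le-\frac34\alpha|y|+Ce^{-2\alpha t}$ almost everywhere. Thus $y=O(e^{-3\alpha t/4})$ and $R=O(e^{-3\alpha t/2})$. The function $\eta=e^{-Bt}y$ therefore has an integrable derivative and a limit $\eta_\infty$, and
\begin{equation}\label{eq:int}
\eta(t)=\eta_\infty-\int_t^\infty e^{-B\tilde t}R\big(\tilde t,e^{B\tilde t}\eta(\tilde t)\big)\,d\tilde t .
\end{equation}
It follows that $y=O(e^{-\alpha t})$, hence $R=O(e^{-2\alpha t})$, and so
\begin{equation}\label{eq:y}
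y=e^{Bt}\eta_\infty+O(e^{-2\alpha t}).
\end{equation}
The first component of this relation is Eq.~\eqref{eq:asig}. The second component of $e^{Bt}\eta_\infty$ is the derivative of the first. Therefore the map $\eta_\infty\mapsto(c_1,c_2)$ is a linear isomorphism. Since $\alpha^2+\varpi^2=1$, the leading terms of $\sigma$ and $v$ have the same amplitude, as was used in Eq.~\eqref{eq:coll}.

Substitution in Eq.~\eqref{eq:quad} gives $d\phi/dt=\beta+O(e^{-\alpha t})$. For $P\neq0$ we have $N/\Omega=1+O(e^{-t})$, and so $dz/dt=(P/|P|)e^t+O(1)$. Integration completes the proof of (ii).

Conversely, let $\eta_\infty$ be given. Consider the continuous functions $\eta$ on $[t_1,\infty)$ with $\sup|\eta-\eta_\infty|\le1$. By Eq.~\eqref{eq:R}, the integral in Eq.~\eqref{eq:int} has supremum norm and Lipschitz constant $O(e^{-\alpha t_1})$ on this set. For large $t_1$, the right side of Eq.~\eqref{eq:int} is therefore a contraction of the set into itself. Its fixed point yields a solution of system~\eqref{eq:red} with the prescribed limit. Any solution with this limit belongs to the set when $t_1$ is large enough, so the solution is unique. Equations~\eqref{eq:quad} determine $\phi$, $z$ and $\tau$ up to additive constants. This proves (iii).

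\section{Inextendibility}\label{app:D}

We first show that $|\mathcal I_1|+|\mathcal I_2|$ is unbounded along every timelike geodesic that is continued as far as possible to the past. As before, we may take $L\le0$, so that $\sigma>\sigma_-$. Suppose that the invariants are bounded for $\lambda\le0$. By Eq.~\eqref{eq:curv}, $t$ is bounded below. Then Eq.~\eqref{eq:outer} and property (c) show that $\sigma$ is bounded.

The energy $E$ is bounded above for $\lambda\le0$, because it is increasing. It is also bounded below. For $\sigma_-<\sigma\le\sigma_b$, the inequalities $T>0$ and $f'L\le0$ give $E>0$. For $\sigma\ge\sigma_b$, the vector
\begin{equation}
Y=(\Delta^{1/2}-f')\,\partial_t+f''\partial_\phi
\end{equation}
is null and has a positive $t$ component. It is future directed at $\sigma_b$, and hence for all $\sigma\ge\sigma_b$. The inequality $g(Y,u)<0$ gives $E>f''L/(\Delta^{1/2}-f')$, and the right side is bounded.

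By Eq.~\eqref{eq:shell}, $(t,\sigma,E,p)$ now stays in a compact set. The solution therefore exists for all $\lambda\le0$, and $\dot E$ has a positive lower bound. This forces $E\to-\infty$ to the past, which is a contradiction.

The rest of the argument is standard. Suppose that $\mathcal M_\beta$ is a proper open subset of a connected smooth Lorentzian manifold. Take a boundary point $x$ and, in a convex normal neighborhood of $x$, a point $x'$ that is timelike separated from it. If $x'\in\mathcal M_\beta$, join it to $x$ by a geodesic. Otherwise, join it to a point of $\mathcal M_\beta$ close to $x$. In either case we obtain a timelike geodesic that leaves $\mathcal M_\beta$ in finite proper time with bounded curvature invariants. It cannot leave to the future, by part (i) of the theorem, and it cannot leave to the past, by the result just proved. Hence $\mathcal M_\beta$ is inextendible.

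\end{document}
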